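\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand\RR{\mathbb R}
\newcommand\Prob{\mathscr P}
\newcommand\En{\mathcal E}
\newcommand\EM{\mathscr{EM}}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cF{\mathcal F}
\newcommand\cV{\mathcal V}
\newcommand\eps{\varepsilon}
\newcommand\half{\tfrac12}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Dense phase transitions]{Dense phase transitions in the nonlinear thermodynamical formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear thermodynamical formalism of Buzzi, Kloeckner and Leplaideur for energies that do not reduce to finitely many potentials.

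For every energy that is Lipschitz in the Wasserstein metric, all nonlinear equilibrium measures are classical equilibrium measures of Lipschitz potentials. For analytic energies, phase transitions are isolated.

Without analyticity, this finiteness fails for the most natural examples. We answer, at low temperature, the uniqueness question for the doubling map with energy the Wasserstein distance $W_p$ to Lebesgue measure. For $p>1$ the equilibrium measure is unique. For $p=1$ the pressure is non-differentiable at a \emph{dense} set of inverse temperatures in a half-line, and uniqueness fails exactly there. On every mixing subshift of finite type, the distance $W_1$ to any Gibbs measure produces discontinuous phase transitions that are dense among all positive temperatures.
\end{abstract}
\maketitle

\section{Introduction}

For uniformly hyperbolic maps and H\"older potentials, the classical thermodynamical formalism has no phase transitions \cite{Bowen,Ruelle}. Mean-field interactions create some. Following the work of Leplaideur and Watbled on the Curie-Weiss model \cite{LW}, Buzzi, Kloeckner and Leplaideur \cite{BKL} proposed to maximize the sum of the entropy and of an arbitrary continuous function of the measure, the energy. They described the maximizers when the energy is a smooth function of finitely many integrals. As a test case beyond this class, they considered the doubling map with the Wasserstein distance to Lebesgue measure. They asked for a description of its equilibrium measures, and in particular whether they are unique.

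Our main result (Theorem \ref{thm-doubling}) settles the uniqueness question at low temperature, for every exponent. For the distance $W_1$, the first-order phase transitions turn out to be dense. A similar phenomenon occurs at all temperatures on every mixing subshift of finite type (Theorem \ref{thm-sft}). We first prove two general results that put these examples in context. Lipschitz regularity of the energy is enough to make every nonlinear equilibrium measure a classical one (Theorem \ref{thm-lip}), and analyticity is enough to make phase transitions isolated (Theorem \ref{thm-analytic}).

\subsection{Classical and nonlinear formalisms}
Let $T$ be a continuous map of a compact metric space $X$, with finite topological entropy. We write $\Prob(T)$ for the set of invariant probability measures, $h(\mu)$ for the entropy, which is affine, and $\mu(\varphi)=\int\varphi\,d\mu$. The pressure of a potential $\varphi$ is $P(\varphi)=\sup_{\mu\in\Prob(T)}\big(h(\mu)+\mu(\varphi)\big)$, and the maximizers are its \emph{linear equilibrium measures}.

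An \emph{energy} is a weak-star continuous function $\En$ on the probability measures. For an inverse temperature $\beta$ we set
\[
\Pi(\beta)=\sup_{\mu\in\Prob(T)}\big(h(\mu)+\beta\En(\mu)\big),
\]
and denote by $\EM(\beta)$ the set of maximizers, the \emph{(nonlinear) equilibrium measures} of $\beta\En$. The Wasserstein distance of exponent $p$ is denoted by $W_p$. Recall that $W_1(\mu,\nu)$ is the maximum of $(\mu-\nu)(f)$ over $1$-Lipschitz functions $f$.

By a \emph{standard system} we mean either the doubling map $x\mapsto2x$ of $\RR/\mathbb Z$, or a one-sided mixing subshift of finite type, not reduced to a point, with the metric $\theta^{\min\{n\ge0\,:\,x_n\ne y_n\}}$ for some $\theta\in(0,1)$. For these systems $\Pi(\beta)$ is the nonlinear topological pressure of $\beta\En$, by \cite[Theorem A]{BKL}. Entropy is upper semicontinuous, so $\EM(\beta)$ is nonempty and $\beta\mapsto\EM(\beta)$ has a closed graph. We use the following classical facts \cite{Bowen,PP,Ruelle}.
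\begin{itemize}
\item A H\"older potential $\varphi$ has a unique linear equilibrium measure, its \emph{Gibbs measure} $\mu_\varphi$. It is exponentially mixing, atomless and fully supported. One has $\mu_\varphi=\mu_\psi$ if and only if $\varphi-\psi$ is cohomologous to a constant.
\item $P$ is real-analytic on each H\"older space $C^\alpha$, and $DP(\varphi)=\mu_\varphi$.
\end{itemize}

\subsection{Main results}
The first result requires no smoothness or convexity of the energy, and no hyperbolicity of the map.

\begin{maintheorem}[Linearization]\label{thm-lip}
Let $T$ be continuous with finite topological entropy, and let $\En$ be $L$-Lipschitz for $W_1$. Then every local maximizer of $h+\En$ on $\Prob(T)$ is a linear equilibrium measure of an $L$-Lipschitz potential.

Conversely, for a standard system, every nonempty compact set of Gibbs measures of $L$-Lipschitz potentials is the set of equilibrium measures of an $L$-Lipschitz energy.
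\end{maintheorem}

In the next statement, measures are viewed as elements of the dual of $C^\alpha$.

\begin{maintheorem}\label{thm-analytic}
Consider a standard system, an exponent $\alpha\in(0,1]$ and a compact interval $J$. Let $U\subset(C^\alpha)^*$ be an open set containing $\EM(\beta)$ for all $\beta\in J$. If $\En$ agrees on $U\cap\Prob(T)$ with a real-analytic function on $U$, then $\Pi$ is real-analytic on $J$ outside a finite set.
\end{maintheorem}

We now turn to energies that are Lipschitz but not analytic.

\begin{maintheorem}\label{thm-sft}
On a standard subshift of finite type, let $m$ be the Gibbs measure of any H\"older potential and let $\En(\mu)=W_1(\mu,m)$.
\begin{enumerate}
\item The map $\beta\mapsto\EM(\beta)$ is discontinuous, for the Hausdorff topology, at a dense subset of $(0,\infty)$. At each such $\beta$ there are several equilibrium measures.
\item On no nontrivial interval of $(0,\infty)$ is there a continuous curve $\beta\mapsto\mu_\beta$ such that $\mu_\beta$ is a local maximizer of $h+\beta\En$.
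\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[The Wasserstein model]\label{thm-doubling}
Let $T$ be the doubling map, $\lambda$ the Lebesgue measure, $p\in[1,\infty)$ and $\En(\mu)=W_p(\mu,\lambda)$.
\begin{enumerate}
\item For every $\beta>0$, each equilibrium measure is the Gibbs measure of a Lipschitz potential and is singular with respect to $\lambda$. As $\beta\downarrow0$, $\Pi(\beta)=\log2+c_p\beta^2+O(\beta^3)$ with $c_p>0$.
\item If $p>1$, the equilibrium measure is unique for all large $\beta$. If $p$ is an even integer, $\Pi$ is analytic outside a locally finite subset of $(0,\infty)$.
\item If $p=1$, there are $\beta_0<\infty$ and a countable \emph{dense} set $D\subset(\beta_0,\infty)$ such that, for $\beta>\beta_0$,
\[
\beta\in D\iff \Pi\text{ is not differentiable at }\beta\iff \#\EM(\beta)\ge2.
\]
\end{enumerate}
\end{maintheorem}

By the first item, neither $\lambda$ nor $\delta_0$ is an equilibrium measure for any $\beta>0$. This answers the last question listed in the introduction of \cite{BKL}.

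\subsection{Examples}

\subsubsection{Many-body interactions}
An energy $\int K\,d\mu^{\otimes k}$ with an $\alpha$-H\"older kernel $K$ is Lipschitz for $W_1$ once the metric $d$ is replaced by $d^\alpha$. So is any Lipschitz function of finitely many such energies. For a standard system, Theorem \ref{thm-lip} shows that all their equilibrium measures are exponentially mixing.

\subsubsection{Non-ergodic equilibrium measures}
It is asked in \cite{BKL} whether a natural energy on a subshift of finite type can have a unique equilibrium measure which is not ergodic. On mixing subshifts, Theorem \ref{thm-lip} rules out all Lipschitz energies. H\"older regularity in $\mu$ would not suffice. On $\{0,1\}^{\mathbb N}$, let $t(\mu)=\mu\{x_0\ne x_1\}$ and $a\in(0,1)$. Then $h(\mu)\le-t\log t-(1-t)\log(1-t)\le C_at^a$. For $b>C_a$, the only equilibrium measure of $-b\,t(\mu)^a-(\mu[0]-\half)^2$ is therefore the average of the Dirac masses at the two fixed points.

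\subsubsection{Discrepancy of a lacunary sequence}
Let $\Delta^n_x$ be the empirical measure of $x,2x,\dots,2^{n-1}x$. Then $W_1(\Delta_x^n,\lambda)$ is the $L^1$ discrepancy of these points on the circle \cite{Graham}. The large deviation principle for empirical measures \cite{Kifer} and Varadhan's lemma give
\[
\lim_{n\to\infty}\frac1n\log\int_0^1e^{\beta nW_1(\Delta^n_x,\lambda)}\,dx=\Pi(\beta)-\log2 .
\]
This function thus has a dense set of corners in a half-line. The corresponding function for a lacunary trigonometric sum, studied in \cite{AGKPR}, is analytic.

\subsection{Related work and the source of the transitions}
Energies with several potentials were studied further in \cite{BH,Kucherenko}. The results closest to Theorem \ref{thm-lip} are those of Bru, de Siqueira Pedra and Lopes \cite{BPL1,BPL2}, who linearize differences of convex energies, in infinite dimension, by a min-max principle. Theorem \ref{thm-lip} needs no such decomposition. Its proof is a form of Gale's criterion for the existence of a supergradient \cite{Gale}. The dual problem of Section \ref{sec-dual} is a simple instance of the Bogoliubov linearization used in \cite{BPL2}.

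In the linear formalism, Kucherenko, Quas and Wolf \cite{KQW} obtained infinitely many phase transitions, and Kucherenko and Quas \cite{KQ} a dense set of them. They construct continuous, non-H\"older potentials for this purpose. In Theorems \ref{thm-sft} and \ref{thm-doubling} the energy is given in advance, and all coexisting phases are Gibbs measures of Lipschitz potentials.

Here is the mechanism behind Theorem \ref{thm-doubling}(3). The potential of an equilibrium measure $\mu$ has slopes $\pm1$, with a corner at each sign change of a primitive $G$ of $\mu-\lambda$. Maximality bounds the number of corners, because moving many of them together would increase the pressure. If $\mu$ depended continuously on $\beta$, some corner would have to move. But $\mu$ is singular and $G$ is nowhere monotone, so a moving sign change keeps splitting into several. Hence $\mu$ must jump. Most of the work goes into showing that each jump changes the energy.

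\subsection{Questions}
Our results leave the following open.
\begin{itemize}
\item Can one take $\beta_0=0$ in Theorem \ref{thm-doubling}(3)? For $p>1$, does uniqueness hold for all $\beta>0$?
\item In Theorem \ref{thm-sft}, does $\Pi$ itself have a dense set of corners?
\item What happens for expanding maps in higher dimension?
\end{itemize}

\section{Lipschitz and analytic energies}

\subsection{Proof of Theorem \ref{thm-lip}}
Let $\mu$ be a local maximizer, $\nu\in\Prob(T)$ and $\nu_t=(1-t)\mu+t\nu$. For small $t>0$,
\[
t\big(h(\nu)-h(\mu)\big)\le\En(\mu)-\En(\nu_t)\le tL\,W_1(\mu,\nu).
\]
Let $K$ be the compact convex set of $L$-Lipschitz functions vanishing at a given point, and set $\Phi(\varphi,\nu)=h(\nu)-h(\mu)+(\nu-\mu)(\varphi)$. We have shown that $\sup_\nu\min_{\varphi\in K}\Phi\le0$. The function $\Phi$ is affine in each variable and continuous in $\varphi$. By the minimax theorem \cite{Fan}, the minimum and the supremum can then be exchanged. So some $\varphi\in K$ satisfies $\Phi(\varphi,\nu)\le0$ for all $\nu$, which is the first claim.

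For the converse, let $\mathscr S$ be the given compact set and $K'=\{\varphi\in K:\mu_\varphi\in\mathscr S\}$. By upper semicontinuity of entropy, $K'$ is compact. The energy $\En(\nu)=\max_{\varphi\in K'}\big(\nu(\varphi)-P(\varphi)\big)$ is $L$-Lipschitz, and $h+\En\le0$ with equality exactly on $\mathscr S$. \qed

\subsection{Proof of Theorem \ref{thm-analytic}}
We still write $\En$ for the analytic function on $U$. The formula $\Psi(\xi)(x)=D\En(\xi)\delta_x$ defines an analytic map $\Psi:U\to C^\alpha$. A probability measure $\nu$ is the Bochner integral of $x\mapsto\delta_x$ in $(C^\alpha)^*$, so $D\En(\xi)\nu=\nu(\Psi(\xi))$. Differentiating along segments, we see that each $\mu\in\EM(\beta)$ equals $\mu_\varphi$ with $\varphi=\beta\Psi(\mu)$.

The pairs $(\beta,\varphi)$ obtained in this way for $\beta\in J$ form a compact set $\Sigma$, because the norm of $(C^\alpha)^*$ induces the weak-star topology on probability measures. They are zeros of the analytic map
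\[
N(\beta,\varphi)=\varphi-\beta\Psi(\mu_\varphi).
\]
The map $\varphi\mapsto\mu_\varphi$ is analytic on $C^{\alpha/2}$, and the inclusion $C^\alpha\subset C^{\alpha/2}$ is compact. So $\partial_\varphi N$ is the identity minus a compact operator. By Lyapunov--Schmidt reduction, the zeros of $N$ lie locally on a finite-dimensional analytic submanifold. Thus $\Sigma$ is covered by the images of finitely many closed Euclidean balls under analytic maps $t\mapsto(\beta(t),\varphi(t))$ with $\mu_{\varphi(t)}\in U$.

For $b\in J$, $\Pi(b)$ is then the maximum of the analytic function
\[
t\mapsto P(\varphi(t))-\mu_{\varphi(t)}(\varphi(t))+\beta(t)\En(\mu_{\varphi(t)})
\]
over the points of these balls where $\beta(t)=b$. Hence the graph of $\Pi|_J$ is subanalytic. A continuous subanalytic function on a compact interval is analytic outside a finite set \cite{BM}. \qed

\section{Phase transitions for subshifts of finite type}

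In this section we prove Theorem \ref{thm-sft}. Let $w$ range over the nonempty admissible words, and put $a_w=\frac12(1-\theta)\theta^{|w|-1}$. Since the metric is an ultrametric,
\[
W_1(\mu,m)=\sum_wa_w\big|\mu[w]-m[w]\big|
\]
(see, e.g., \cite{Kloeckner}). For $s=(s_w)$ with $|s_w|\le1$, the potential $f_s=\sum_wa_ws_w1_{[w]}$ is Lipschitz, and $(\nu-m)(f_s)\le W_1(\nu,m)$ for all $\nu$. We call $s(\mu)=\big(\sgn(\mu[w]-m[w])\big)_w$ the \emph{signature} of $\mu$.

\begin{lemma}\label{lem-ties}
If $\beta>0$ and $\mu$ is a local maximizer of $h+\beta\En$, then $\mu[w]\ne m[w]$ for all $w$, and $\mu=\mu_{\beta f_{s(\mu)}}$.
\end{lemma}

\begin{proof}
Let $s$ agree with $s(\mu)$ wherever the latter is nonzero. The affine function $\nu\mapsto h(\nu)+\beta(\nu-m)(f_s)$ lies below $h+\beta\En$ and agrees with it at $\mu$. It has a local, hence global, maximum at $\mu$. So $\mu=\mu_{\beta f_s}$.

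If $\mu[w]=m[w]$, then $s_w$ can be chosen freely, and $1_{[w]}$ is cohomologous to a constant. This constant is $\mu[w]\in(0,1)$. But there are periodic points of two consecutive periods, which forces it to be an integer.
\end{proof}

\begin{lemma}\label{lem-signature}
Local maximizers at distinct $\beta_1,\beta_2>0$ have distinct signatures.
\end{lemma}

\begin{proof}
Suppose that $\mu_1,\mu_2$ have the same signature $s$, so that $\mu_i=\mu_{\beta_if_s}\ne m$. Since $(\mu_1-m)(f_s)>0$, $f_s$ is not cohomologous to a constant. Therefore $\mu_1\ne\mu_2$.

Let $R(\nu|\mu_\varphi)=P(\varphi)-h(\nu)-\nu(\varphi)$, which is positive unless $\nu=\mu_\varphi$. The functions $\ell_i(\nu)=R(\nu|m)-R(\nu|\mu_i)$ are affine and continuous. If $\nu$ is carried by the orbit of a periodic point $x$, the Gibbs property gives
\[
\ell_i(\nu)=\lim_{n\to\infty}\frac1n\log\frac{\mu_i[x_0\cdots x_{n-1}]}{m[x_0\cdots x_{n-1}]}.
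\]
So $\ell_1\ell_2\ge0$ on periodic measures. These are dense \cite{Sigmund}, hence $\ell_1\ell_2\ge0$ on $\Prob(T)$.

On the segment from $m$ to $\mu_1$, the function $\ell_1$ changes sign. So $\ell_2$ vanishes where $\ell_1$ does, and $\ell_2=c\,\ell_1$ on this segment for some $c$. Evaluating at $m$ gives $c=R(m|\mu_2)/R(m|\mu_1)$. Evaluating at $\mu_1$ gives
\[
c=1-\frac{R(\mu_1|\mu_2)}{R(\mu_1|m)}<1 .
\]
Thus $R(m|\mu_2)<R(m|\mu_1)$. Exchanging the indices gives the opposite inequality, a contradiction.
\end{proof}

By Lemma \ref{lem-ties}, the signature is constant along any continuous curve of local maximizers. Lemma \ref{lem-signature} then gives item (2).

Suppose that $\EM$ is Hausdorff continuous on an open interval. By Lemma \ref{lem-ties} and compactness, for each $n$ the set of signatures of elements of $\EM(\beta)$, restricted to words of length at most $n$, is locally constant in $\beta$. The compact set $s(\EM(\beta))$ is therefore constant on the interval, contradicting Lemma \ref{lem-signature}. Finally, $\EM$ has a closed graph, so it is continuous wherever $\EM(\beta)$ is a singleton. This proves item (1) and Theorem \ref{thm-sft}.

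\section{The doubling map at low temperature}

From now on $T$ is the doubling map, $|x|$ is the distance from $x$ to $0$, and $\En=W_p(\cdot,\lambda)$. Norms $\|\cdot\|_s$, and integrals with no measure indicated, refer to $\lambda$.

\subsection{The dual problem}\label{sec-dual}
Let $q$ be conjugate to $p$, and let $\cK$ be the set of absolutely continuous functions on the circle with $f(0)=0$ and $\|f'\|_q\le1$. It is convex, compact in the uniform norm, and bounded in $C^{1/p}$. Graham \cite{Graham} proved that, for every probability measure $\mu$,
\begin{equation}\label{eq-graham}
W_p(\mu,\lambda)=\max_{f\in\cK}(\mu-\lambda)(f)=\min_{c\in\RR}\|F_\mu-c\|_p,
\qquad F_\mu(x)=\mu[0,x)-x .
\end{equation}
Exchanging two suprema, we get
\[
\Pi(\beta)=\max_{f\in\cK}Q_\beta(f),\qquad Q_\beta(f)=P(\beta f)-\beta\lambda(f),\qquad\beta>0.
\]
Call the maximizers \emph{optimal potentials}. The equilibrium measures are exactly the measures $\mu=\mu_{\beta f}$ with $f$ optimal, and $f$ then achieves the maximum in \eqref{eq-graham}.

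The function $|x|$ belongs to $\cK$ and is not cohomologous to a constant. So $\Pi(\beta)>\log2$, and $\lambda\notin\EM(\beta)$. Being ergodic, each $\mu\in\EM(\beta)$ is singular. Let $G=F_\mu-c$, with $c$ minimizing in \eqref{eq-graham}. This function is continuous, $|G|\le1$, and $G'=-1$ almost everywhere. In particular its level sets are negligible. For $p=1$, $c$ is the unique median of $F_\mu$. Since $(\mu-\lambda)(f)=-\int Gf'$, the equality case of H\"older's inequality gives
\begin{equation}\label{eq-selfconsistent}
f'=-\sgn(G)\,\big(|G|/\|G\|_p\big)^{p-1}.
\end{equation}
Hence $f$ is Lipschitz and is determined by $\mu$. Taylor's formula for $P$ at $0$, uniform on $\cK$, gives the expansion of $\Pi$ with $c_p=\frac12\max_{f\in\cK}D^2P(0)(f,f)>0$. This proves Theorem \ref{thm-doubling}(1).

By \eqref{eq-graham}, $\En(\mu)$ is the norm of the image of $\mu-\lambda$ under a bounded linear map $(C^{1/p})^*\to L^p/\RR$. For even $p$ this quotient norm is analytic away from $0$, by the implicit function theorem applied to $\int(F-c)^{p-1}=0$. Theorem \ref{thm-analytic} then gives the second claim of Theorem \ref{thm-doubling}(2).

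With $\beta$ fixed, write $\langle v,w\rangle_f=D^2P(\beta f)(v,w)$. We shall use maximality through the following inequality.

\begin{lemma}\label{lem-cost}
Let $f$ be optimal, with associated function $G$, and let $f+v\in\cK$. Then
\[
\cost(v):=\int Gv'\ \ge\ \beta\int_0^1(1-t)\langle v,v\rangle_{f+tv}\,dt,
\]
with equality if $f+v$ is also optimal. If $p=1$, then $\cost(v)=\int|G||v'|$.
\end{lemma}

\begin{proof}
Apply Taylor's formula to $Q_\beta(f+v)-Q_\beta(f)\le0$. If $p=1$, then $f'=-\sgn G$ and $|f'+v'|\le1$, so $Gv'\ge0$.
\end{proof}

\subsection{Zero temperature limit}
Let $\chi(t)=b_p\int_0^t(\half-s)^{p-1}ds$ on $[0,\half]$, with $b_p>0$ chosen so that the derivative of $\chi(|x|)$ has $L^q$ norm one. For $p=1$, $\chi(t)=t$. By H\"older's inequality, $f(y)-\lambda(f)\le W_p(\delta_0,\lambda)$ for all $f\in\cK$ and all $y$, with equality only if $f=f(y)-\chi(|\cdot-y|)$. The only invariant Dirac mass is $\delta_0$. So $(-\chi(|\cdot|),\delta_0)$ is the only maximizer of $(\nu-\lambda)(f)$ on $\cK\times\Prob(T)$.

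Entropy being bounded, optimal potentials therefore converge uniformly to $-\chi(|\cdot|)$ as $\beta\to\infty$. Moreover $\|G\|_p\ge W_p(\delta_0,\lambda)-\frac{\log2}\beta\ge\frac18$ for large $\beta$. By \eqref{eq-selfconsistent}, optimal potentials are then $\Lambda$-Lipschitz with $\Lambda=8^{p-1}$.

Choose $\eps(\beta)\to0$ such that all optimal potentials are within $\eps(\beta)-1/\beta$ of $-\chi(|\cdot|)$, and consider the convex set
\[
\cF_\beta=\big\{f: f(0)=0,\ \Lip f\le\Lambda,\ \|f+\chi(|\cdot|)\|_\infty\le\eps(\beta)\big\}.
\]
\emph{In the rest of the paper $\beta$ is large, and $A\lesssim B$ means $A\le e^{o(\beta)}B$, uniformly in $f\in\cF_\beta$ and in the points and test functions involved.} The letters $c,C$ denote positive constants that do not depend on $\beta$.

Fix $f\in\cF_\beta$ and $\mu=\mu_{\beta f}$. The positive eigenfunction of the transfer operator of $\beta f$ can be written $e^{\beta V}$, with $V(0)=0$ and $\Lip V\le\sum_{n\ge1}2^{-n}\Lambda=\Lambda$. Set
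\[
g=e^{\beta(f+V-V\circ T)-P(\beta f)},\qquad
g_n=\prod_{j=0}^{n-1}g\circ T^j,\qquad
\cL v(x)=\sum_{Ty=x}g(y)v(y).
\]
Then $\cL1=1$, $|g'|\le4\Lambda\beta g$, and $\mu(v\cdot w\circ T)=\mu(\cL v\cdot w)$. In particular $\mu(I)\le\sup_Ig_n$ for every arc $I$ of length at most $2^{-n}$. The next lemma is the usual computation of a calibrated subaction, as in \cite{CLT}.

\begin{lemma}\label{lem-weight}
Let $A(t)=\sum_{j\ge0}\chi(2^{-j}t)$. Uniformly in $y$ and $f\in\cF_\beta$,
\[
\tfrac1\beta\log g(y)\longrightarrow A\big(\min(|y|,\half-|y|)\big)-A(|y|)\qquad(\beta\to\infty).
\]
\end{lemma}

\begin{proof}
We have $P(\beta f)/\beta\to0$. Every accumulation point $V_\infty$ of the functions $V$ thus satisfies $V_\infty(0)=0$ and
\[
V_\infty(x)=\max_{Ty=x}\big(V_\infty(y)-\chi(|y|)\big).
\]
Following the preimages closest to $0$ gives $V_\infty(x)\ge-A(|x|/2)$. Along a backward orbit $(y_j)$ achieving the maxima, $\sum\chi(|y_j|)$ converges, so $y_j\to0$ and $V_\infty(x)=-\sum_{j\ge1}\chi(|y_j|)$. Since $|y_j|\ge2^{-j}|x|$, we get $V_\infty(x)=-A(|x|/2)$. Substitute this in the definition of $g$, using $|Ty|/2=\min(|y|,\half-|y|)$.
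\end{proof}

Let $\Omega=\{|y|\ge\frac13\}$ and $\tau=\sup_\Omega g$. Since $A$ is strictly increasing and $g(y)+g(y+\half)=1$,
\begin{equation}\label{eq-weights}
\tau\le e^{-c\beta},\qquad g\gtrsim1\ \text{ on }\{|y|\le\tfrac14\},\qquad g\ge1-\tau\ \text{ on }\{|y|\le\tfrac18\}.
\end{equation}
The map $T$ doubles $|y|$ when $|y|\le\frac14$, and sends $\{\frac14<|y|<\frac13\}$ into $\Omega$. Hence
\begin{equation}\label{eq-exit}
|y|\ge2^{-k}\implies T^jy\in\Omega\ \text{ for some }0\le j<k.
\end{equation}
For the same reason, $|y|^a\le2^{-a}|Ty|^a+1_\Omega(y)+1_\Omega(Ty)$ for $a>0$. Integrating this, and using $\cL1_\Omega\le\tau$, we get
\begin{equation}\label{eq-moment}
\mu(|\cdot|^a)\le C_a\,\mu(\Omega),\qquad \mu(\Omega)\le\tau.
\end{equation}

\subsection{Sums of correlations}
The mixing time of $\mu$ grows exponentially with $\beta$. We need an estimate that is much better for functions that vary little near $0$. Set
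\[
S(v)=\sum_{n\ge0}\osc\cL^nv,\qquad
\tilde v=\sum_{n\ge0}\big(\cL^nv-\mu(v)\big),\qquad
\Gamma=\sum_{n\ge0}g_n .
\]
For Lipschitz $v$ the first two series converge, and $|\tilde v|\le S(v)$. Since $0\le g_n\le1$ and $\int g_n=2^{-n}$, we have $\|\Gamma\|_r\le\sum_n2^{-n/r}$ for $1\le r<\infty$. The Green--Kubo formula \cite{PP} reads
\[
\langle v,w\rangle_f=\mu(v\tilde w)+\sum_{n\ge1}\mu\big(w\,(\cL^nv-\mu(v))\big).
\]
Consequently
\begin{equation}\label{eq-GK}
\big|\langle v,w\rangle_f-\mu(v\tilde w)\big|\le\mu(|w|)\,S(\cL v),
\qquad \langle v,v\rangle_f\le2\mu(|v|)\,S(v).
\end{equation}

\begin{lemma}\label{lem-resolvent}
For every Lipschitz function $v$,
\[
S(v)\lesssim\osc v+\int\Gamma|v'|,\qquad S(v)\lesssim\Lip v,\qquad\Lip\tilde v\lesssim\Lip v .
\]
\end{lemma}

\begin{proof}
We combine a Lasota--Yorke inequality with a Doeblin argument. Let $a_n=\osc\cL^nv$, a nonincreasing sequence. Since $\sum_{Ty=x}g'(y)=0$, we have $|(\cL v)'|\le\frac12\cL|v'|+2\Lambda\beta\osc v$. By induction,
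\begin{equation}\label{eq-LY}
|(\cL^nv)'|\le2^{-n}\cL^n|v'|+b_n,\qquad b_n=4\Lambda\beta\sum_{j<n}2^{j-n}a_j .
\end{equation}
Here $\sum_nb_n\le4\Lambda\beta S(v)$, and $\int2^{-n}\cL^n|v'|=\int g_n|v'|$.

Let $k$ be the least integer with $2^k\ge8\Lambda\beta$, and let $\kappa$ be the minimum of $g_k$ on the arc $I=[-2^{-k-1},2^{-k-1}]$. By \eqref{eq-weights}, $\kappa\gtrsim1$. Each point has a $T^k$-preimage in $I$, to which the average $\cL^k$ gives weight at least $\kappa$. Therefore
\[
a_{n+k}\le(1-\kappa)a_n+\kappa\osc_I\cL^nv
\le(1-\kappa)a_n+\kappa\Big(\int g_n|v'|+2^{-k}b_n\Big).
\]
Summing over $n$ gives
\[
S(v)-ka_0\le(1-\kappa)S(v)+\kappa\int\Gamma|v'|+\frac\kappa2S(v),
\]
that is, $S(v)\le\frac{2k}\kappa\osc v+2\int\Gamma|v'|$. The second estimate follows from $\int\Gamma=2$, and the third from summing \eqref{eq-LY}.
\end{proof}

\section{Uniqueness for $p>1$}

We first check that $G$ is rarely close to zero.

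\begin{lemma}\label{lem-occupation}
For each $a\in[0,1)$ there is $C$ such that $\int|G|^{-a}\le C$ for all equilibrium measures and all large $\beta$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $a<1-3\eta$, and $k$ with $3^{1/k}\le2^\eta$. Let $Z_n=\sum_I\sup_Ig_n^\eta$, where $I$ runs over the closed dyadic arcs of length $2^{-n}$. This sequence is submultiplicative. By \eqref{eq-exit}, $Z_k\le2+2^k\tau^\eta\le3$ for large $\beta$. So $Z_n\le C2^{\eta n}$.

Hence at most $4^{\eta n}Z_n\le C2^{3\eta n}$ of these arcs satisfy $\mu(I)>4^{-n}$. The others have total mass at most $2^{-n}$, and they form at most $C2^{3\eta n}+1$ subintervals of $[0,1]$. On each subinterval $G(x)+x$ varies by at most $2^{-n}$, so the set $\{|G|\le2^{-n}\}$ has length at most $3\cdot2^{-n}$ there. Altogether $\lambda\{|G|\le2^{-n}\}\le C2^{-(1-3\eta)n}$, and the lemma follows.
\end{proof}

Let $p>1$, and let $f$ and $f+u$ be optimal. Set $\gamma=\max(2-p,0)<1$, and fix $s\in(1,2)$ with $\gamma s/(2-s)<1$. By \eqref{eq-selfconsistent}, $G=-\|G\|_p\sgn(f')|f'|^{q-1}$ and $\|f'\|_q=\|f'+u'\|_q=1$. Thus
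\[
\cost(u)=\frac{\|G\|_p}q\int\Big(|f'+u'|^q-|f'|^q-q\sgn(f')|f'|^{q-1}u'\Big).
\]
If $q\ge2$, the integrand is at least $c|f'|^{q-2}|u'|^2\ge c|G|^{2-p}|u'|^2$. If $q<2$, it is at least $c|u'|^2$, because both slopes are bounded by $\Lambda$. By H\"older's inequality and Lemma \ref{lem-occupation},
\[
\cost(u)\ge c\int|G|^\gamma|u'|^2\ge c\,\|u'\|_s^2\Big(\int|G|^{-\frac{\gamma s}{2-s}}\Big)^{-\frac{2-s}s}\ge c\,\|u'\|_s^2 .
\]

On the other hand, $|u(x)|\le|x|^{1-1/s}\|u'\|_s$. For each potential $f+tu\in\cF_\beta$, \eqref{eq-moment} gives $\mu(|u|)\le Ce^{-c\beta}\|u'\|_s$. Lemma \ref{lem-resolvent} and the bound on $\|\Gamma\|_{s/(s-1)}$ give $S(u)\lesssim\|u'\|_s$. By \eqref{eq-GK} and the equality case of Lemma \ref{lem-cost},
\[
\cost(u)\lesssim e^{-c\beta}\|u'\|_s^2 .
\]
So $u=0$ when $\beta$ is large. Theorem \ref{thm-doubling}(2) is proved.

\section{Dense phase transitions for $p=1$}

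In this section $p=1$, so that $\Lambda=1$ and Lemma \ref{lem-weight} reads
\begin{equation}\label{eq-g}
g(y)=\exp\big(-\beta\max(4|y|-1,0)+o(\beta)\big).
\end{equation}
In particular $\tau\lesssim e^{-\beta/3}$. We first show that the Hessian of the pressure is almost of rank one on the relevant perturbations. We deduce that optimal potentials are even, and that coexisting phases have different energies. We then show that coexistence occurs in every interval.

\subsection{Perturbations near the point $1/2$}
Let $\rho=e^{-20\beta}$ and
\[
N_0=\{|x|<\rho\},\quad N_1=\{|x-\half|<\rho\},\quad Z=\{\rho\le|x-\half|\le e^{-\beta/2}\}.
\]
The components of $Z$ are $Z_-\subset(0,\half)$ and $Z_+\subset(\half,1)$. On $N_1\cup Z$ we have $g=e^{-\beta+o(\beta)}$.

\begin{lemma}\label{lem-mass}
Let $f\in\cF_\beta$, $\mu=\mu_{\beta f}$ and $M=\mu(N_1)$. Then:
\begin{enumerate}
\item $\mu(|\cdot|)\lesssim e^{-\beta}$ and $1-\mu(N_0)\lesssim e^{-\beta}$;
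\item $M=e^{-\beta+o(\beta)}$ and $\mu(Z)\lesssim e^{-2\beta}$;
\item every arc of length $x\le\frac14$ with an endpoint in $\{0,\half\}$ has mass at least $e^{-3\beta}\sqrt x$;
\item $\Gamma\lesssim e^\beta$ everywhere, and $\Gamma\lesssim e^{2\beta/3}$ outside $N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\lceil30\beta\rceil$, so that $2^{-k}\le\rho$. We have $M=\mu(\cL1_{N_1})\lesssim e^{-\beta}$. If $y\in\Omega\setminus N_1$, then $Ty\notin N_0$, and by \eqref{eq-exit} $T^jy\in\Omega$ for some $1\le j\le k$. Since $\mu(\Omega\cap T^{-j}\Omega)=\mu(1_\Omega\,\cL^j1_\Omega)\le\tau\mu(\Omega)$, we get
\[
\mu(\Omega)\le M+k\tau\mu(\Omega).
\]
Thus $\mu(\Omega)\lesssim e^{-\beta}$, and (1) follows from \eqref{eq-moment} and \eqref{eq-exit}.

For $B\subset N_1\cup Z$ we have $\mu(B)=\mu(\cL1_B)=e^{-\beta+o(\beta)}\mu(TB)$. As $TN_1\supset N_0$ and $TZ\cap N_0=\varnothing$, this gives (2).

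For $y\in[-1,1]$, \eqref{eq-g} and \eqref{eq-weights} give
\[
g_n(2^{-n}y)=\prod_{j=1}^ng(2^{-j}y)\gtrsim e^{-\beta}(1-\tau)^n\ge e^{-\beta}2^{-n/2}.
\]
This bounds from below the masses of $[0,2^{-n}]$ and $[-2^{-n},0]$. Passing from $0$ to $\half$ costs one more factor $\min g\gtrsim e^{-\beta}$. This proves (3).

Finally $\max g=1-\min g$, so $\Gamma\le1/\min g\lesssim e^\beta$. Outside $N_0$ we have $g_k\le\tau$ by \eqref{eq-exit}, so $\Gamma\le k+\tau\sup\Gamma$. This proves (4).
\end{proof}

Write $\|v\|=\int|v'|$. For every Lipschitz $v$ with $v(0)=0$, \eqref{eq-GK} and Lemmas \ref{lem-resolvent} and \ref{lem-mass}(4) give the rough bound
\begin{equation}\label{eq-rough}
\langle v,v\rangle_f\lesssim e^\beta\|v\|^2.
\end{equation}
Let $\cV$ be the space of Lipschitz functions with $v(0)=0$ and $v'=0$ outside $Z$. Such a function is constant on $N_1$ and vanishes outside $N_1\cup Z$.

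\begin{proposition}\label{prop-rankone}
Let $f\in\cF_\beta$ and $v\in\cV$. Then
\begin{equation}\label{eq-rankone}
\big|\langle v,v\rangle_f-M\,v(\half)^2\big|\lesssim e^{-4\beta/3}\|v\|^2 .
\end{equation}
If $f\le0$, there is $M'\ge M/3$, independent of $v$, such that
\begin{equation}\label{eq-transverse}
\big|\langle f,v\rangle_f+M'\,v(\half)\big|\lesssim e^{-4\beta/3}\|v\| .
\end{equation}
\end{proposition}

\begin{proof}
We have $\cL v(Ty)=g(y)v(y)$ for $y\in N_1\cup Z$, and $\cL v$ vanishes elsewhere. So $\osc\cL v\lesssim e^{-\beta}\|v\|$. By Lemma \ref{lem-mass}(4),
\[
\int\Gamma|(\cL v)'|=\int_{N_1\cup Z}(\Gamma\circ T)\,|gv'+g'v|
\lesssim\big(e^{2\beta/3}e^{-\beta}+e^{\beta}e^{-\beta}e^{-\beta/2}\big)\|v\| .
\]
Lemma \ref{lem-resolvent} now gives $S(\cL v)\lesssim e^{-\beta/3}\|v\|$. Also $\mu(|v|)\lesssim e^{-\beta}\|v\|$. By \eqref{eq-GK} and the definition of $\tilde v$,
\[
|\langle v,v\rangle_f-\mu(v^2)|\le\mu(v)^2+2\mu(|v|)S(\cL v)\lesssim e^{-4\beta/3}\|v\|^2 .
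\]
Since $\mu(Z)\lesssim e^{-2\beta}$, this proves \eqref{eq-rankone}.

Next, $\mu(|f|)\le\mu(|\cdot|)\lesssim e^{-\beta}$ and $|\tilde f|\lesssim1$. So \eqref{eq-GK} gives \eqref{eq-transverse} with $M'=-\int_{N_1}\tilde f\,d\mu$. It remains to show that $\tilde f\le-\frac13$ on $N_1$. As $f\le0$, for every $n\ge1$,
\[
\tilde f=\sum_{j<n}\big(\cL^jf-\mu(f)\big)+\cL^n\tilde f\le f+n\,\mu(|f|)+\cL^n\tilde f .
\]
Since $\mu(\tilde f)=0$, Lemma \ref{lem-resolvent} gives $|\cL^n\tilde f|\le\osc\cL^n\tilde f\le S(\tilde f)/n\lesssim1/n$. With $n=\lceil e^{\beta/2}\rceil$ we obtain $\tilde f\le f+o(1)$, and $f=-\half+o(1)$ on $N_1$.
\end{proof}

Let $f$ be optimal. If $v\in\cV$ and $f+v\in\cK$, then $|v|\le4e^{-\beta/2}$, so the segment from $f$ to $f+v$ lies in $\cF_\beta$. Lemma \ref{lem-cost} and \eqref{eq-rankone} give
\begin{equation}\label{eq-bump}
v\in\cV,\quad f+v\in\cK,\quad|v(\half)|=\half\|v\|
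\quad\implies\quad\cost(v)\gtrsim e^{-\beta}\|v\|^2 .
\end{equation}

\subsection{Symmetry}
Let $f$ be optimal. By Lemma \ref{lem-mass}(1), the variation of $G(x)+x$ on $[\rho,1-\rho]$ is $\lesssim e^{-\beta}$. Since $\lambda\{G>0\}=\half$, it follows that
\begin{equation}\label{eq-sawtooth}
|G(x)-(\half-x)|\lesssim e^{-\beta}\qquad\text{on }[\rho,1-\rho].
\end{equation}
So all optimal potentials have the same derivative outside $N_0\cup N_1\cup Z$.

\begin{proposition}\label{prop-even}
For large $\beta$, every optimal potential is even.
\end{proposition}

\begin{proof}
Let $f$ be optimal and $u(x)=f(-x)-f(x)$. The reflection commutes with $T$ and preserves $\lambda$, so $f+u$ is optimal. The function $u$ vanishes at $0$ and $\half$, and $u'$ is symmetric about both points.

\emph{Step 1: $\ell:=\int_{N_0\cup N_1}|u'|$ is negligible.} For $z\in\{0,\half\}$ and $0<x\le\rho$, Lemma \ref{lem-mass}(3) gives
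\[
G(z+x)-G(z-x)=\mu[z-x,z+x]-2x\ge e^{-3\beta}\sqrt x\ge e^{7\beta}x .
\]
For one of the two values of $z$ we have $\int_0^\rho|u'(z+x)|\,dx\ge\ell/4$. Since $|u'|\le2$,
\[
\cost(u)\ge e^{7\beta}\int_0^\rho x\,|u'(z+x)|\,dx\ge e^{7\beta}\ell^2/64 .
\]
By \eqref{eq-rough} and the equality case of Lemma \ref{lem-cost}, $\cost(u)\lesssim e^\beta\|u\|^2$. Hence $\ell\lesssim e^{-3\beta}\|u\|$.

\emph{Step 2: $u$ has a small cost.} Since $\int_0^{1/2}u'=0$, we have $|\int_{Z_-}u'|\le\ell/2$. Let $u_1\in\cV$ be the odd function whose derivative on $Z_-$ is $u'$ minus its average on $Z_-$. Then $u_1(\half)=0$ and $\|u-u_1\|\le2\ell$. Apply \eqref{eq-rankone} to $u_1$ and \eqref{eq-rough} to $u-u_1$. For $0\le t\le1$,
\[
\langle u,u\rangle_{f+tu}\le2\langle u_1,u_1\rangle_{f+tu}+2\langle u-u_1,u-u_1\rangle_{f+tu}\lesssim e^{-4\beta/3}\|u\|^2 .
\]
Thus $\cost(u)\lesssim e^{-4\beta/3}\|u\|^2$.

\emph{Step 3: a part of $u$ has a large cost.} On each of $Z_-$ and $Z_+$, both $(u')^+$ and $(u')^-$ have integral at least $(\|u\|-2\ell)/4\ge\|u\|/5$. Define $v\in\cV$ by $v'=a(u')^+$ on $Z_-$ and $v'=-b(u')^-$ on $Z_+$, with $a,b\in[0,1]$ chosen so that the two integrals are $\pm\|u\|/5$. At each point $v'$ lies between $0$ and $u'$. So $f+v\in\cK$ and $\cost(v)\le\cost(u)$. By \eqref{eq-bump}, $\cost(u)\gtrsim e^{-\beta}\|u\|^2$. Together with Step 2, this forces $u=0$.
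\end{proof}

Every equilibrium measure is therefore symmetric. Then $F_\mu$ is odd, its median is $0$, and
\[
G(x)=\mu[0,x]-x,\qquad G(\half)=0 .
\]
By Lemma \ref{lem-mass}(3), $G>0$ on $(0,\rho]$ and $G<0$ on $[\half-\rho,\half)$. With \eqref{eq-sawtooth}, we obtain:
\begin{equation}\label{eq-zeros}
\text{$G$ changes sign in $(0,\half)$, and all its zeros there are interior to $Z_-$.}
\end{equation}
In particular optimal potentials are nonpositive, and the difference of any two belongs to $\cV$.

\subsection{Coexistence changes the energy}

\begin{proposition}\label{prop-latent}
For large $\beta$, distinct elements of $\EM(\beta)$ have distinct energies. Hence $\Pi$ is differentiable at $\beta$ if and only if $\EM(\beta)$ is a singleton.
\end{proposition}

\begin{proof}
Let $f$ and $f+u$ be optimal, with $u\ne0$. Then $u\in\cV$ is even. Let $v\in\cV$ be the even function whose derivative on $Z_-$ is $(u')^+$ or $-(u')^-$, whichever has the larger $L^1$ norm. Then $f+v\in\cK$, $\|v\|\ge\|u\|/2$ and $|v(\half)|=\|v\|/2$. By \eqref{eq-bump}, Lemma \ref{lem-cost} and \eqref{eq-rankone},
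\[
e^{-\beta}\|u\|^2\lesssim\cost(v)\le\cost(u)\lesssim e^{-\beta}u(\half)^2+e^{-4\beta/3}\|u\|^2 .
\]
Therefore $|u(\half)|\gtrsim\|u\|$.

Let $f_t=f+tu\le0$ for $0\le t\le1$. Differentiating $h(\mu_{\beta f_t})=P(\beta f_t)-\beta\mu_{\beta f_t}(f_t)$ gives
\[
\frac d{dt}h(\mu_{\beta f_t})=-\beta^2\langle f_t,u\rangle_{f_t}.
\]
By \eqref{eq-transverse}, this has the strict sign of $u(\half)$ for all $t$. The two equilibrium measures thus have different entropies, and so different energies.

Each $\mu\in\EM(\beta)$ defines a supporting line of the convex function $\Pi$ at $\beta$, with slope $\En(\mu)$. Two equilibrium measures therefore give a corner. If there is only one, the equilibrium measures at nearby parameters converge to it, and $\Pi$ is differentiable at $\beta$.
\end{proof}

\subsection{Coexistence is dense}
For an equilibrium measure, let $k(G)$ be the supremum of the integers $k$ for which there are points $0<a_0<\dots<a_k<\half$ with $G(a_{i-1})G(a_i)<0$ for all $i$.

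\begin{lemma}\label{lem-finite}
We have $1\le k(G)\lesssim e^\beta$.
\end{lemma}

\begin{proof}
The lower bound is \eqref{eq-zeros}. Given such points, at least $r=\lfloor k/2\rfloor$ of the intervals $[a_{i-1},a_i]$ satisfy $G(a_{i-1})>0>G(a_i)$. Select $r$ of them, and in each let $z$ be the first zero of $G$. For small $\eps>0$, the intervals $[z-\eps,z)$ are disjoint and contained in $Z_-$. On them,
\[
0<G(x)=(z-x)-\mu[x,z]\le z-x,\qquad f'(x)=-1 .
\]
Let $v\in\cV$ be the even function with $v'=2$ on these intervals and $v'=0$ elsewhere in $(0,\half)$. Then $f+v\in\cK$, $\|v\|=4r\eps=2v(\half)$, and $\cost(v)\le2r\eps^2$. By \eqref{eq-bump}, $e^{-\beta}r^2\lesssim r$.
\end{proof}

\begin{proposition}\label{prop-dense}
If $\beta_0$ is large enough, every nonempty open interval $J\subset(\beta_0,\infty)$ contains a parameter with several equilibrium measures.
\end{proposition}

\begin{proof}
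We may take $J$ bounded. Suppose that $\EM(\beta)=\{\nu_\beta\}$ for all $\beta\in J$, and let $f_\beta,G_\beta$ be the associated functions. Then $\nu_\beta$ depends continuously on $\beta$. These measures have no atoms, so $\beta\mapsto G_\beta(x)$ is continuous for each $x$.

\emph{Step 1: following the sign changes.} By Lemma \ref{lem-finite}, $k(G_\beta)$ attains a finite maximum $k\ge1$ on $J$. Choose corresponding points $a_0<\dots<a_k$. The signs of $G_\beta(a_i)$ stay the same for $\beta$ in some nontrivial compact interval $J'\subset J$.

Fix $i$, and say that $G_\beta(a_{i-1})>0>G_\beta(a_i)$; the other case is analogous. By maximality of $k$, there are no $x<x'$ in $[a_{i-1},a_i]$ with $G_\beta(x)<0<G_\beta(x')$. So this interval contains a zero $x_i(\beta)$ with $G_\beta\ge0$ on its left and $G_\beta\le0$ on its right. The zero set of $G_\beta$ is negligible, so these inequalities are strict at points arbitrarily close to $x_i(\beta)$. Hence $x_i(\beta)$ is unique and continuous in $\beta\in J'$. The direction of the crossing does not depend on $\beta$.

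\emph{Step 2: the sign changes cannot move.} Fix $\beta\in J'$. If $y$ is a dyadic rational, then $T^ny=0$ for some $n$. Since $\min g>0$, Lemma \ref{lem-mass}(3) gives
\[
\nu_\beta[y,y+t]/t\to\infty\qquad(t\downarrow0).
\]
If instead $T^ny=\frac13$ for some $n$, then all but boundedly many of the first $\lfloor\log_2(1/t)\rfloor$ images of $[y,y+t]$ lie in $\{|x|\ge\frac3{10}\}$. There $g\le\frac14$, by \eqref{eq-g}. Thus
\[
\nu_\beta[y,y+t]=O(t^2)\qquad(t\downarrow0).
\]
When $G_\beta(y)=0$, we have $G_\beta(y+t)=\nu_\beta[y,y+t]-t$. So a crossing at a point of the first kind goes upward, and a crossing at a point of the second kind goes downward. Both kinds of points are dense. If $x_i$ were not constant, its range would contain points of both kinds, contradicting Step 1.

So all the $x_i$ are constant on $J'$. By \eqref{eq-selfconsistent}, the potential $f=f_\beta$ does not depend on $\beta\in J'$.

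\emph{Step 3: the sign changes must move.} Since $G_\beta(x_1)=0$ and $G_\beta$ is odd,
\[
\mu_{\beta f}[x_1,1-x_1]=1-2x_1\qquad\text{for all }\beta\in J'.
\]
Let $v_j$ be the piecewise linear function equal to $1$ on $[x_1,1-x_1]$ and to $0$ outside the $1/j$-neighborhood of this interval. By \eqref{eq-zeros} and compactness of $J'$, for large $j$ it belongs to $\cV$ at every $\beta\in J'$. It satisfies $v_j(\half)=1$ and $\|v_j\|=2$. By \eqref{eq-transverse},
\[
\frac d{d\beta}\mu_{\beta f}(v_j)=\langle f,v_j\rangle_f\le-e^{-2\beta}.
\]
Integrate over $J'$ and let $j\to\infty$. The mass of $[x_1,1-x_1]$ is strictly smaller at the right end of $J'$ than at the left end, a contradiction.
\end{proof}

Let $D$ be the set of points of $(\beta_0,\infty)$ where $\Pi$ is not differentiable. It is countable because $\Pi$ is convex. By Proposition \ref{prop-latent}, it is the set where uniqueness fails. By Proposition \ref{prop-dense}, it is dense. This completes the proof of Theorem \ref{thm-doubling}.

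\end{document}
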